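\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\large\bf On the emergence of the Wheeler -- DeWitt equation\\
from the unitary evolution of the Universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the extended phase space approach the wave function of the Universe obeys a Schr\"odinger equation. It has been suggested that particle creation drives it to a solution of the Wheeler -- DeWitt equation. This cannot hold globally, because the energy distribution is conserved. We prove that it holds locally. We consider a closed universe with quantum matter, for example a massive self-interacting conformal scalar field, with exact back-reaction and no cutoff on the number of quanta. For a class of inflationary gauges we show that the evolution is unitary and that every state of bounded size has a non-zero part of positive energy, which tunnels to infinite size. Restricted to a bounded range of the scale factor and normalized, this part approaches the solutions of one gauge-independent Wheeler -- DeWitt equation. In the gauge $Na^3=1$ the error is $O(1/\ln t)$ outside an arbitrarily small fraction of times. For radiation and power-law gauges, the convergence takes place if and only if the gauge medium has pressure less than $-1/3$ of its energy density.
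\end{abstract}

\section{Introduction}

Since 1967 the wave function of the Universe has usually been sought as a solution to the Wheeler -- DeWitt equation \cite{DeWitt}, which contains no time. An alternative is to fix the lapse function $N$ before quantization. This is done in unimodular gravity \cite{UW} and, for a general gauge condition, in the extended phase space approach \cite{SSV,Shest26}; related proposals are reviewed in \cite{Casadio}. The constraint is then replaced by a Schr\"odinger equation, and the eigenvalue $E$ of the Hamiltonian acts as the energy of an additional medium. Such a theory has to explain why the equation with $E=0$ should be relevant at all.

Shestakova \cite{Shest} proposed the following scenario. A closed universe is born at small values of the scale factor $a$, possibly with $E\ne0$. In the gauge $Na^3=1$ it can tunnel through a barrier and inflate. Particle creation causes transitions to the lowest level, $E=0$, after which the Wheeler -- DeWitt equation is valid. The analysis in \cite{Shest} is qualitative, and its models contain no term that creates particles.

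The exact results that I know of concern models with one degree of freedom or with separable variables. Daughton, Louko and Sorkin \cite{DLS} discussed the self-adjoint Hamiltonians of the empty closed unimodular universe. Gielen and Men\'endez-Pidal \cite{GMP} showed how unitary dynamics depends on the clock. Recently Alexander and Howard \cite{AH} interpreted the tunneling wave function of the empty model as a resonance, whose width is exponentially small in the inverse cosmological constant.

The idea that the lowest energies dominate at late times comes from the theory of unstable states. Khalfin \cite{Khalfin} showed that a spectrum bounded from below forbids exponential decay. Urbanowski \cite{Urb} found that the instantaneous energy tends to the threshold, starting from an assumed form of the spectral density there. For slowly decreasing positive potentials, Yafaev \cite{Yafaev} obtained the sub-exponential late-time asymptotics in one dimension, and Wang \cite{Wang} obtained expansions in several dimensions. A universe filled with radiation only is a problem of Yafaev's type. A universe with a quantum field is not. Its Hamiltonian is a hyperbolic operator, unbounded in both directions, with infinitely many coupled channels, and no threshold law is available for it.

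In this paper the passage from a small universe to the Wheeler -- DeWitt stage is proved for such a model, with a rate, and without any assumption on the spectral density. The mechanism differs from the one proposed in \cite{Shest}: there are no transitions between values of $E$, but the components with larger $E$ leave any bounded region sooner.

In Section 2 I describe the model and state the result. Section 3 contains the derivation. In Section 4 it is shown that the restriction on the gauge is necessary, and Section 5 gives the conclusions.

\section{In what sense can the Wheeler -- DeWitt equation be reached?}

For a closed isotropic universe in the gauge $N=f(a)$ we take the physical Schr\"odinger equation in the form
\begin{equation}\label{SE}
i\frac{\partial\Psi}{\partial t}=H\Psi,\qquad
H=\frac1{\rho(a)}\left(-\frac{\partial^2}{\partial a^2}+a^2-h(a)\right),\qquad
\rho(a)=\frac{2a}{f(a)} .
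\end{equation}
Here $\Psi$ takes values in the Hilbert space $\K$ of matter, and $h(a)/2$ is the matter Hamiltonian in conformal time. The space of states is ${\cal H}=L^2((0,\infty),\rho\,da;\K)$, and DeWitt's condition $\Psi|_{a=0}=0$ is imposed.

The units and the overall sign are those of the cosmological examples in \cite{Shest}. The ordering is the covariant one in the plane of $a$ and a conformal scalar field (cf.\ \cite{Hall}). It differs from the ordering in those examples by a term of order $\hbar^2$, the same order as the correction $V[f]$ neglected there. With this ordering the Wheeler -- DeWitt equation,
\begin{equation}\label{WDW}
-w''+\big(a^2-h(a)\big)w=0,\qquad w(0)=0,
\end{equation}
does not contain the gauge. We make two assumptions.

\medskip\noindent
{\bf (A)} {\it $h(a)=h_0+ah_1+a^2h_2$. The operator $h_0\ge\omega^2>0$ is self-adjoint with compact resolvent, $h_1$ is bounded and self-adjoint, and $h_2$ is symmetric on the domain of $h_0$, with $0\le h_2\le Ch_0$.}

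\medskip\noindent
{\bf (B)} {\it $\rho$ is positive for $a>0$, and is holomorphic and non-zero in a sector $|\arg a|<\theta_0$. There $\gamma(a)=a\rho'/\rho$ satisfies $\re\gamma\ge0$ and $|\gamma|\le q$. For real $a\ge a_*\ge1$ one has $\gamma(a)\ge\gamma_0>2$.}

\medskip
Assumption (A) covers radiation ($\K=\mathbb C$, $h=2\varepsilon_0$) and the conformally coupled scalar field with
\begin{equation}\label{scalar}
h(a)=-\frac{\partial^2}{\partial\phi^2}+\phi^2+\lambda\phi^4+m^2a^2\phi^2,\qquad\lambda\ge0 .
\end{equation}
The two models of \cite{Shest} are radiation and the case $m=\lambda=0$. For $m\ne0$ the operators $h(a)$ at different $a$ do not commute, and the expansion creates quanta. Any finite number of such fields is allowed, and $h_1$ can describe the masses of finitely many fermion modes.

The gauge medium has energy density proportional to $E\rho/a^4$, so its ratio of pressure to energy density is $(1-\gamma)/3$ (cf.\ \cite{BK}). Thus $\gamma>2$ means that it accelerates the expansion when $E>0$. Assumption (B) holds for any finite sum of non-negative powers of $a$ with positive coefficients and degree above two. We put
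\begin{equation}
p=\frac2{\gamma_0-2}.
\end{equation}
In the gauge $Na^3=1$ one has $\rho=2a^4$ and $p=1$.

Let $\Omega=h_0^{1/2}$, and let $\K_s$ be the space with the norm $|v|_s=|\Omega^sv|$. We define $H$ on the dense domain ${\cal D}$ of functions $u$ such that $(u,u')$ is continuous in $\K_1\oplus\K$, $u(0)=0$, $u$ vanishes for large $a$, and $Hu\in{\cal H}$. It is symmetric there.

Once matter is included in the wave function, a relaxation to $E=0$ is impossible. The spectral projections of a self-adjoint $H$ commute with $e^{-iHt}$, so the distribution of $E$ is constant however many particles are created. If $\K$ is infinite-dimensional there is not even a lowest level. Indeed, for the $n$-th eigenvector $e_n$ of $h_0$ and a fixed smooth $g(a)$ of compact support, $\ip{ge_n}{Hge_n}\to-\infty$.

However, solutions to (\ref{WDW}) are in general not normalizable and are used to give conditional probabilities \cite{HP}. It is therefore natural to compare them with $\Psi$ on a bounded range of $a$. Let $\|\cdot\|_R$ be the norm of $X=L^2((0,R),\rho\,da;\K)$, and let ${\cal S}$ be the space of solutions to (\ref{WDW}) with $w'(0)\in\K$. We define
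\begin{equation}\label{Delta}
\Delta(t)=\frac{\|i\partial_t\Psi(t)\|_R}{\|\Psi(t)\|_R},\qquad
d(t)=\inf_{w\in{\cal S}}\left\|\frac{\Psi(t)}{\|\Psi(t)\|_R}-w\right\|_R .
\end{equation}
By (\ref{SE}), $\Delta$ is the relative violation of the constraint in the region $a<R$.

\medskip\noindent
{\bf Theorem.} {\it Assume (A) and (B).

{\rm(i)} $H$ is essentially self-adjoint on ${\cal D}$, and its spectrum in $(0,\infty)$ is purely absolutely continuous.

Let $\psi\in{\cal H}$ be any unit vector that vanishes for $a>R$. Let $P_+$ be the spectral projection of $H$ on $(0,\infty)$, and put $\Psi(t)=e^{-iHt}P_+\psi$.

{\rm(ii)} $P_+\psi\ne0$, and $\|\Psi(t)\|_R\to0$ as $t\to\infty$.

{\rm(iii)} The restriction of $\Psi(t)$ to $a<R$ is analytic in $t>0$ and not identically zero. Outside its isolated zeros $d(t)\le C\Delta(t)$, and for large $T$
\begin{equation}\label{main}
\frac1T\int_T^{2T}\Delta(t)^{1/2}\,dt\le C(\ln T)^{-1/(2p)} .
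\end{equation}}

The number $R$ may be taken arbitrarily large. So (ii) says that the Universe grows beyond every bound with probability at least $\|P_+\psi\|^2>0$. By Chebyshev's inequality, (iii) implies for every $\eta>0$ that
\begin{equation}\label{rate}
\Delta(t)+d(t)\le C\eta^{-2}(\ln T)^{-1/p}
\end{equation}
for all $t\in[T,2T]$ outside a set of measure $\eta T$.

\section{A derivation of the cosmological scenario}

We shall construct the outgoing waves and continue them analytically across the positive energy axis. This will show that the local wave function varies slowly at late times, up to an exponentially small error. Khalfin's argument will show that it is not itself exponentially small. A lemma on logarithmic derivatives then gives (\ref{main}).

Let $P_n$ be the projection on the first $n$ eigenvectors of $h_0$. Replacing $h_j$ by $P_nh_jP_n$ gives a {\it truncated model}, which satisfies (A) with the same constants. Truncation serves only as a tool. Except in Section \ref{real}, the positive constants $C,c$ do not depend on $n$. Scalar products are linear in the second argument.

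Integrating $\gamma$ along arcs and along the real axis, we get from (B), for $0\le\alpha<\theta_0$,
\begin{equation}\label{rho}
c\rho(s)\le|\rho(se^{i\alpha})|\le C\rho(s),\qquad 0\le\arg\rho(se^{i\alpha})\le q\alpha .
\end{equation}
Also, $\rho(s)$ is non-decreasing, $\rho(2s)\le2^q\rho(s)$, and $\rho(s)/s^{\gamma_0}$ is non-decreasing for $s\ge a_*$.

\subsection{Propagation in the scale factor}\label{prop}

The equation $Hu=zu$ reads
\begin{equation}\label{ode}
u''+W(a,z)u=0,\qquad W(a,z)=h(a)-a^2+z\rho(a).
\end{equation}
It is a wave equation with $a$ as the time. We use the following standard result \cite[Ch.~3, \S8]{LM}. For a $C^1$ family of symmetric coercive forms on $\K_1$, here $h_0+a^2h_2$, the Cauchy problem with data in $\K_1\oplus\K$ and a source in $L^2(\K)$ has a unique solution of locally bounded energy. This solution is continuous in $\K_1\oplus\K$ and obeys the energy identity. The remaining bounded part of $W$ is added by Volterra iteration, which also shows that solutions are entire in $z$.

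On $[0,b]$, $b\ge1$, put $\kappa^2=b^2+|z|\rho(b)$ and
\[
e=|u'|^2+\ip u{(h_0+a^2h_2)u}+\kappa^2|u|^2 .
\]
Since $\|ah_1-a^2+z\rho\|\le C\kappa^2$ and $2a\ip u{h_2u}\le Ce$, we have $|e'|\le C\kappa e$. So the operator that transfers Cauchy data between two points of $[0,b]$ has norm at most
\begin{equation}\label{transfer}
\exp(C\kappa b)
\end{equation}
on $\K_1\oplus\K$. If $w$ solves (\ref{ode}) with $\bar z$, the Wronskian $\ip w{u'}-\ip{w'}u$ is constant. By duality the bound (\ref{transfer}) holds on $\K\oplus\K_{-1}$, and by interpolation it holds on $\K_{1/2}\oplus\K_{-1/2}$.

\subsection{Outgoing waves on a complex ray}\label{ray}

We use complex scaling \cite{AC}, which makes (\ref{ode}) elliptic. Fix $\theta\in(0,\theta_0)$ with $(q+2)\theta\le\pi/2$, and put $\sigma=\sin(\theta/2)$ and $\Sigma=\{z\ne0:|\arg z|<\theta/2\}$. For $b\ge0$ and $z\in\Sigma$ consider the ray $a=b+se^{i\theta}$, $s\ge0$. Let ${\cal V}_b$ be the space of functions on it with finite norm
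\[
\|u\|_b^2=\int_0^\infty\Big(|u_s|^2+|u|_1^2+|a|^2\ip u{h_2u}+|z\rho|\,|u|^2\Big)ds .
\]
As a set it does not depend on $z$. We introduce the form
\[
Q(w,u)=\int_0^\infty\Big(e^{i\theta}\ip w{Wu}-e^{-i\theta}\ip{w_s}{u_s}\Big)ds .
\]
Call the pair $(b,z)$ {\it admissible} if everywhere on the ray
\begin{equation}\label{adm}
\|h_1\|\,|a|+|a|^2\le\frac\sigma2\big(\omega^2+|z\rho(a)|\big).
\end{equation}
By (\ref{rho}), the arguments of $e^{i\theta}$, $e^{i\theta}a^2$ and $e^{i\theta}z\rho$ lie in $[\theta/2,\pi/2]$. Hence for admissible pairs
\begin{equation}\label{coer}
|Q(w,u)|\le C\|w\|_b\|u\|_b,\qquad \im Q(u,u)\ge\frac\sigma2\|u\|_b^2 .
\end{equation}
For boundary values we have
\[
|u|_{s=0}|_{1/2}^2\le2\int_0^\infty|u_s|\,|u|_1\,ds\le\|u\|_b^2,\qquad
\|e^{-s\Omega}g\|_b^2\le C(1+|z|)(1+b)^q|g|_{1/2}^2 .
\]
The second bound follows by expanding $g$ in eigenvectors of $\Omega$.

By the Lax -- Milgram lemma, for each $g\in\K_{1/2}$ there is a unique $u\in{\cal V}_b$ with boundary value $g$ such that $Q(w,u)=0$ whenever $w|_{s=0}=0$. It satisfies $\|u\|_b\le C\|e^{-s\Omega}g\|_b$. We define $M_b(z)$ by
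\[
\ip{w|_{s=0}}{M_b(z)g}=Q(w,u),\qquad w\in{\cal V}_b .
\]
Integration by parts shows that $u$ solves (\ref{ode}) on the ray and that $M_bg$ is $du/da$ at $a=b$. The operator $M_b(z):\K_{1/2}\to\K_{-1/2}$ is holomorphic in $z$, and
\begin{equation}\label{Mb}
\|M_b(z)\|\le C(1+|z|)(1+b)^q,\qquad \im\ip g{M_b(z)g}\ge\frac\sigma2|g|_{1/2}^2 .
\end{equation}

There is $E_0$ such that $(0,z)$ is admissible for $|z|>E_0$. Indeed, near $a=0$ the term $\omega^2$ ensures (\ref{adm}), and elsewhere $|a|^2/|\rho|$ is bounded. We write $M=M_0$ for these $z$, and $M^{(n)}$ for the same operator in the truncated model. Two more properties are needed.

First, the truncated problem is the Galerkin approximation of the coercive problem (\ref{coer}). Functions with values in the spaces $P_n\K$ are dense in ${\cal V}_0$, as one sees by cutting off at large $s$ and then applying $P_n$. So the solutions converge in ${\cal V}_0$, and
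\begin{equation}\label{Gal}
M^{(n)}(z)P_ng\to M(z)g\quad\hbox{weakly in }\K_{-1/2}.
\end{equation}

Second, for fixed $z$ and uniformly in $n$,
\begin{equation}\label{reg}
|M(z)g|\le C|g|_1 .
\end{equation}
To prove this, take $w=\exp(-ie^{-i\theta}s\Omega)g'$, where $g'$ is a finite combination of eigenvectors. After integration by parts, the terms of $Q(w,u)$ with $h_0$ and with derivatives give exactly $i\ip{g'}{\Omega g}$. The term with $h_2$ is at most
\[
C\Big(\int_0^\infty s^2|\Omega w|^2ds\Big)^{1/2}\|u\|_0\le C|g'|\,\|u\|_0 .
\]
The other terms obey the same bound, since $|w|\le e^{-s\omega\sin\theta}|g'|$ and $\rho$ grows at most polynomially. As $\|u\|_0\le C|g|_{1/2}$, (\ref{reg}) follows.

\subsection{Return to the real axis}\label{real}

In this subsection the model is truncated, $z\in\Sigma$, $|z|>E_0$ and $\im z>0$. The solution $u\in{\cal V}_0$ extends holomorphically to the sector $0\le\arg a\le\theta$. Its Cauchy data at $a=0$ are the same from all directions, because $W$ is bounded there. We claim that $u$ and $u'$ decrease faster than any power of $|a|$, uniformly in the sector.

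Put $k=(z\rho)^{1/2}$ and $\xi_\pm=u\mp iu'/k$. Since $a^2/\rho\to0$ and $k'/k=O(1/a)$,
\[
\xi_\pm'=\pm ik\xi_\pm+o(|k|)\,|\xi|,\qquad |\xi|=|\xi_+|+|\xi_-| .
\]
On a ray $a=se^{i\alpha}$, $0\le\alpha\le\theta$, we have $\nu=\im(e^{i\alpha}k)\ge c|k|$. So for $s\ge s_0$
\[
\frac{d|\xi_+|}{ds}\le-\nu|\xi_+|+\frac\nu8|\xi|,\qquad
\frac{d|\xi_-|}{ds}\ge\nu|\xi_-|-\frac\nu8|\xi| .
\]
Let $S(s)=\int_0^s\rho^{1/2}ds$. If $|\xi_-|>|\xi_+|$ at some $s\ge s_0$, then $|\xi_-|-|\xi_+|$ grows at least as $e^{cS}$. Otherwise $|\xi|=O(e^{-cS})$. The constant $c$ does not depend on $\alpha$.

For $\alpha=\theta$ the first case is excluded by $u\in{\cal V}_0$. Along an arc of angle $\eta$, $|\xi|$ changes at most by the factor $\exp(C\eta s\rho(s)^{1/2})\le\exp(C'\eta S)$. Therefore decay on one ray implies uniform decay within the angle $c/(2C')$ of it. By the alternative above, the decay on each of these rays again has the full rate. Finitely many steps cover the sector, which proves the claim.

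In particular, $u$ restricted to a shifted ray belongs to ${\cal V}_b$. By uniqueness, for admissible $(b,z)$,
\begin{equation}\label{match}
u'(b)=M_b(z)u(b).
\end{equation}

\subsection{Unitarity}\label{unit}

Keep $z$ as in Section \ref{real} and take $v\in\K_1$. Let $u_n$ be the truncated solution on the real axis with data $(P_nv,M^{(n)}P_nv)$ at $a=0$. The current $J=\im\ip{u_n}{u_n'}$ satisfies $J'=-\rho|u_n|^2\im z$ and vanishes at infinity. Hence
\begin{equation}\label{L2}
J\ge0,\qquad \im z\int_0^\infty\rho|u_n|^2da=J(0)\le C|v|_1^2 .
\end{equation}
Put $Y=(h(a)-a^2)/\rho+\re z$. For $a$ greater than some $a_1$ we have $Y\ge0$ and $Y'\le C\rho$, because $1/\rho$ and $a^2/\rho$ decrease and $(ah_1-a^2)/\rho$ tends to zero together with its derivative. From (\ref{ode}),
\[
\frac d{da}\left(\frac{|u_n'|^2}\rho+\ip{u_n}{Yu_n}\right)
=-\frac{\rho'}{\rho^2}|u_n'|^2+\ip{u_n}{Y'u_n}-2J\im z\le C\rho|u_n|^2 .
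\]
The value of the bracket at $a_1$ is bounded by (\ref{transfer}) and (\ref{reg}). With (\ref{L2}) this gives $|u_n'|^2\le C\rho|v|_1^2$ for $a\ge a_1$.

The functions $u_n$ have uniformly bounded energy on compact intervals. By (\ref{Gal}) and uniqueness, they converge weakly there to the solution $U(a,z)v$ of the full equation with data $(v,M(z)v)$. The bounds pass to the limit. Thus $Uv\in{\cal H}$, and $|(Uv)'|^2/\rho$ is bounded for $a\ge a_1$.

Now let $\psi\in{\cal H}$ vanish for $a>R$. Let $y(a,z)$ be the solution to $y''+Wy=-\rho\psi$ that vanishes for $a>R$, and put
\[
v(z)=y(0,z)\in\K_1,\qquad u=y-Uv(z).
\]
Then $u(0)=0$ and $(H-z)u=\psi$. Take a smooth cutoff $\chi(a/L)$, equal to one for $a\le L$ and to zero for $a\ge2L$. Then $\chi u\in{\cal D}$, and for large $L$
\[
\|(H-z)\chi u-\psi\|^2\le C\int_L^{2L}\frac1\rho\left(\frac{|u'|^2}{L^2}+\frac{|u|^2}{L^4}\right)da\to0 .
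\]
So $H-z$ has dense range. The ray with the angle $-\theta$ gives the same in the lower half-plane. Its form is the adjoint of $Q$ at $\bar z$, so that $M(z)$ is replaced by $M(\bar z)^*$. Hence $H$ is essentially self-adjoint. Denoting the closure by the same letter, we have
\begin{equation}\label{res}
(H-z)^{-1}\psi=y(\cdot,z)-U(\cdot,z)v(z).
\end{equation}

\subsection{Passage through the barrier}\label{barrier}

Let $0<E\le2E_0$. Let $b$ be the least number $b\ge a_*$ with $E\rho(b)\ge C_0b^2$, where $C_0$ is a large constant. This point lies beyond the barrier. By (\ref{rho}) and the growth of $\rho(s)/s^2$, the pair $(b,z)$ is admissible for all $z\in\Sigma$ with $|z|>E/2$. By minimality of $b$,
\[
E\rho(b)\le Cb^2,\qquad b^2\le CE^{-p}.
\]

In the truncated model, carry the data $(g,M_b(z)g)$ from $b$ back to $0$, and call the result $(A(z)g,B(z)g)$. For large $z\in\Sigma$ with $\im z>0$, (\ref{match}) and a count of dimensions give $M^{(n)}=BA^{-1}$. This formula continues $M^{(n)}$ meromorphically to $z\in\Sigma$, $|z|>E/2$. The continuations obtained from different $E$ agree.

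In the disc $|z-E|\le\sigma E/2$ we have $\kappa\le Cb$. So (\ref{transfer}) and (\ref{Mb}) give
\[
|A(z)g|_{1/2}+|B(z)g|_{-1/2}\le\Lambda|g|_{1/2},\qquad\Lambda=\exp(CE^{-p}).
\]
At $z=E$ the current is conserved. Therefore
\[
\Lambda|Ag|_{1/2}|g|_{1/2}\ge\im\ip{Ag}{Bg}=\im\ip g{M_bg}\ge\frac\sigma2|g|_{1/2}^2 .
\]
Thus the matrix $A(E)$ is invertible, with $\|A(E)^{-1}\|\le2\Lambda/\sigma$ on $\K_{1/2}$. The same line shows that $\im\ip v{M^{(n)}(E)v}\ge\sigma|v|_{1/2}^2/(2\Lambda^2)$. By Cauchy's estimate, $\|A(z)-A(E)\|\le C\Lambda|z-E|/E$ near $E$. Hence $\|A(z)^{-1}\|\le4\Lambda/\sigma$ for $|z-E|\le cE\Lambda^{-2}$.

It follows that, for a large $C_1$, the functions $M^{(n)}$ are holomorphic and locally bounded, uniformly in $n$, on the connected set
\[
{\cal G}=\{z\in\Sigma:|z|>E_0\}\ \cup\bigcup_{0<E\le2E_0}\{|z-E|<\exp(-C_1E^{-p})\}.
\]
By (\ref{Gal}) and Vitali's theorem their matrix elements converge on ${\cal G}$. So $M(z)$ of the full model is holomorphic on ${\cal G}$. In the disc centered at $E$ it obeys
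\begin{equation}\label{Mfinal}
\|M(z)\|\le\exp(CE^{-p}),\qquad
\im\ip v{M(E)v}\ge\exp(-CE^{-p})\,|v|_{1/2}^2 .
\end{equation}
In particular, no resonance lies in these discs. For $p=1$ this lower bound on the widths has the same form as the width found in \cite{AH} for the empty model.

\subsection{Two bounds on the wave function}\label{bounds}

Let $\Phi(a,z)g$ be the solution to (\ref{ode}) with data $(0,g)$ at $a=0$. Restricted to $a<R$, the right-hand side of (\ref{res}) is holomorphic on ${\cal G}$ with values in $X$, and so is its counterpart from the lower half-plane. By Stone's formula, the spectral measure of $\psi$ on $(0,\infty)$, restricted to $a<R$, is $\Xi(E)\,dE$ with
\[
\Xi(z)=-\frac1{2\pi i}\,\Phi(\cdot,z)\big[M(z)-M(\bar z)^*\big]v(z).
\]
Vectors of bounded support are dense, so this completes the proof of (i). Green's formula gives
\begin{equation}\label{Green}
\ip\psi{\Phi(\cdot,E)g}_{\cal H}=-\ip{v(E)}g ,
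\end{equation}
and the probability density of $E$ is
\[
\mu(E)=\ip\psi{\Xi(E)}_{\cal H}=\frac1\pi\im\ip{v(E)}{M(E)v(E)} .
\]

The entire function $v(z)$ is not identically zero. Otherwise $y(\cdot,z)\in{\cal D}$ for all $z$, the function $(H-z)^{-1}\psi=y$ would be entire, and $\psi$ would vanish. So $|v(E)|_{1/2}\ge cE^j$ for some $j$ and all small $E$. By (\ref{Mfinal}),
\begin{equation}\label{mu}
\mu(E)\ge\exp(-CE^{-p})\qquad\hbox{for small }E>0 .
\end{equation}
In particular, $P_+\psi\ne0$.

Let $F(t)\in X$ be the restriction of $\Psi(t)$. It is holomorphic for $\im t<0$ and continuous up to the real axis, and $\|F\|_R\le1$ there.

\medskip\noindent
{\it The upper bound.} For small $\delta>0$ put $\beta=\exp(-C_2\delta^{-p})$. If $C_2$ is large, the wedge $z=\delta+xe^{-i\alpha}$, $x\ge0$, $0\le\alpha\le\beta$, lies in ${\cal G}$. By (\ref{transfer}), (\ref{Mb}) and (\ref{Mfinal}), in this wedge
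\[
\|\Xi(z)\|_R\le\exp\big(C\delta^{-p}+C|z|^{1/2}\big).
\]
For $-\beta/2<\arg t<0$ we can rotate the part $E>\delta$ of the spectral integral:
\begin{equation}\label{split}
F(t)=\big[e^{-iHt}P_{(0,\delta)}\psi\big]_{a<R}+\int_\delta^{\delta+e^{-i\beta}\infty}e^{-izt}\,\Xi(z)\,dz .
\end{equation}
The first term is entire and is bounded by $e^{\delta|\im t|}$. In the second, for $|\arg t|\le\beta/2$,
\[
|e^{-izt}|\le\exp\big(\delta|\im t|-x|t|\beta/4\big).
\]
So (\ref{split}) continues $F$ holomorphically across the positive axis, and
\begin{equation}\label{upper}
\|F(t)\|_R\le\exp\big(C\delta^{-p}+\delta|\im t|\big)\qquad\hbox{for }|\arg t|\le\beta/2,\quad|t|\ge1/\beta .
\end{equation}
For real $t\to\infty$ the integral in (\ref{split}) tends to zero. Hence $\limsup\|F(t)\|_R\le\|P_{(0,\delta)}\psi\|$, and letting $\delta\to0$ we obtain (ii).

\medskip\noindent
{\it The lower bound.} We follow Khalfin's idea \cite{Khalfin}. The amplitude
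\[
{\cal A}(t)=\ip\psi{F(t)}_X=\int_0^\infty e^{-iEt}\mu(E)\,dE
\]
satisfies $|{\cal A}|\le\|F\|_R\le1$ in the closed lower half-plane. Keeping only $E\in[\epsilon,2\epsilon]$ with $\epsilon=T^{-1/(p+1)}$, we get from (\ref{mu}) that ${\cal A}(-iT)\ge\exp(-CT^{p/(p+1)})$. For a bounded holomorphic function, the logarithm of the modulus is at most its Poisson integral \cite{Koosis}. Therefore
\[
\ln{\cal A}(-iT)\le\frac1\pi\int_{-\infty}^\infty\frac{T\ln|{\cal A}(t)|}{T^2+t^2}\,dt
\le\frac1{5\pi T}\int_T^{2T}\ln|{\cal A}(t)|\,dt ,
\]
and
\begin{equation}\label{lower}
\frac1T\int_T^{2T}\ln\frac1{\|F(t)\|_R}\,dt\le CT^{p/(p+1)} .
\end{equation}

\subsection{The logarithmic derivative}

{\bf Lemma.} {\it Let $F$ be holomorphic in the disc $|t-\tau|\le8r$, $\tau$ real, with values in a separable Hilbert space. Suppose that $F(\tau)\ne0$ and $\|F\|\le e^L\|F(\tau)\|$ in the disc. Then, with an absolute constant,}
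\begin{equation}\label{lemma}
\frac1r\int_{\tau-r}^{\tau+r}\left(\frac{\|F'(t)\|}{\|F(t)\|}\right)^{1/2}dt\le C\left(\frac{1+L}r\right)^{1/2}.
\end{equation}

\noindent{\it Proof.} First let $F$ be scalar, and assume the bound only for $|t-\tau|\le4r$. Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Titch} states that for $|t-\tau|\le r$
\[
\left|\frac{F'}F-\sum_j\frac1{t-t_j}\right|\le\frac{C(1+L)}r ,
\]
where $t_j$ are the zeros in $|t-\tau|\le2r$. By Jensen's formula there are at most $L/\ln2$ of them.

We now use the classical argument of Kolmogorov's theorem \cite{Koosis}. Let $g(t)=\sum i/(t-t_j)$, summed over the zeros with $\im t_j\le0$. In the upper half-plane $\re g\ge0$, so $\re g^{1/2}$ is a non-negative harmonic function, not less than $(|g|/2)^{1/2}$. It dominates the Poisson integral of its boundary values. At the point $\tau+ir$ this gives
\[
\frac1r\int_{\tau-r}^{\tau+r}|g|^{1/2}dt\le C|g(\tau+ir)|^{1/2}\le C(L/r)^{1/2}.
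\]
The other zeros are treated in the lower half-plane. This proves the scalar case.

Next let $F$ take values in $\mathbb C^n$. Put $F_\zeta=\ip\zeta F$, where $\zeta$ is a standard complex Gaussian vector. For any vector $x$ one has ${\bf E}\ln|\ip\zeta x|=\ln\|x\|+c_*$ with an absolute constant $c_*$. Jensen's inequality then gives
\[
{\bf E}\,|F_\zeta'/F_\zeta|^{1/2}\ge(\|F'\|/\|F\|)^{1/2}.
\]
By Cauchy's formula, the maximum of $|F_\zeta|$ in the disc of radius $4r$ is at most twice its mean on the circle of radius $8r$. So $L_\zeta=\ln(\max|F_\zeta|/|F_\zeta(\tau)|)$ satisfies ${\bf E}L_\zeta\le L+\ln2-c_*$. Averaging the scalar estimate over $\zeta$ gives (\ref{lemma}), with a constant independent of $n$.

In the general case, project on the first $n$ vectors of a basis that starts with $F(\tau)/\|F(\tau)\|$, and use Fatou's lemma. $\Box$

\subsection{The Wheeler -- DeWitt stage}

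For large $T$ choose $\delta$ so that $\beta=T^{-1/(2p+2)}$. Then $\delta=C(\ln T)^{-1/p}$. Put $r=\beta T/32$. For $\tau\in[T,2T]$ the disc $|t-\tau|\le8r$ lies in the region of (\ref{upper}), so the Lemma applies with
\[
L(\tau)=C\ln T+8\delta r+\ln\frac1{\|F(\tau)\|_R}.
\]
Average (\ref{lemma}) over $\tau\in[T,2T]$. Each $t\in[T,2T]$ is covered for a set of $\tau$ of length at least $r$. Using the concavity of the square root and (\ref{lower}), we get
\[
\frac1T\int_T^{2T}\Delta^{1/2}dt\le C\left(\delta+\frac{\ln T+T^{p/(p+1)}}{\beta T}\right)^{1/2}
\le C\left(\delta+T^{-1/(2p+2)}\right)^{1/2}.
\]
This is (\ref{main}).

It remains to bound $d$. For $g\in X$ let $Kg$ be the solution to $u''+W(a,0)u=-\rho g$ with zero data at $a=0$. By Section \ref{prop}, $K$ is bounded on $X$. For $u\in{\cal D}$ we have on $(0,R)$
\[
u-KHu=\Phi(\cdot,0)u'(0)\in{\cal S}.
\]
Since ${\cal D}$ is a core, the distance in $X$ from $u$ to ${\cal S}$ is at most $\|K\|\,\|Hu\|_R$ for every $u$ in the domain of $H$. Apply this to $u=\Psi(t-i\epsilon)$, for which $Hu$ restricts to $iF'(t-i\epsilon)$, and let $\epsilon\to0$. We obtain $d(t)\le\|K\|\Delta(t)$. The Theorem is proved.

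\section{On the dependence on gauge conditions}

The gauge enters the Hamiltonian, the scalar product and the rate in (\ref{rate}), but it does not enter ${\cal S}$. This is seen most clearly for radiation, where ${\cal S}$ is spanned by the single function
\begin{equation}\label{w0}
w_0(a)=a\,e^{-a^2/2}\,{}_1F_1\!\left(\frac34-\frac{\varepsilon_0}2;\frac32;a^2\right).
\end{equation}
For all gauges satisfying (B) and all initial states of bounded support, the normalized local wave function approaches a multiple of this same $w_0$, in the sense of (\ref{rate}). If $\varepsilon_0<3/2$, then $P_+=1$, because $-\partial_a^2+a^2\ge3$ on the half-line with DeWitt's condition. The statement then concerns the whole wave function.

The condition $\gamma_0>2$ cannot be relaxed.

\medskip\noindent
{\bf Proposition.} {\it Consider radiation with $\varepsilon_0>0$. Let $N=a^{1-\gamma}$ with $0\le\gamma\le2$, or let $N=a+a^{-3}$. Then for every unit vector $\psi$ that vanishes for $a>R$,}
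\[
\liminf_{T\to\infty}\frac1T\int_T^{2T}d(t)\,dt>0 .
\]

\noindent{\it Proof.} At $E=0$ equation (\ref{ode}) has a solution that grows as $e^{a^2/2}$ times a power. So $H$ is in the limit point case at infinity and is essentially self-adjoint. We show first that $\psi$ has a non-zero component $u_j$ in the eigenspace of some $E_j>0$.

For $\gamma<2$, and for $N=a+a^{-3}$, we have $\rho/a^2\to0$. The space with the norm $\int(|u'|^2+a^2|u|^2)da$ is then compactly embedded both in ${\cal H}$ and in $L^2(da)$. So $H$ is bounded from below and has discrete spectrum, with finitely many eigenvalues $E_j\le0$. Eigenfunctions are analytic for $a>0$, so a non-zero finite combination of them cannot have bounded support. This gives the required component.

For $\gamma=2$ the equation is $-u''+(1-2E)a^2u=2\varepsilon_0u$. It has the eigenvalues
\[
E_j=\frac12-\frac{2\varepsilon_0^2}{(4j+3)^2},
\]
which accumulate at $1/2$. By (\ref{Green}), the component of $\psi$ vanishes only if $v(E_j)=0$. Since $v$ is entire and not identically zero, this happens for finitely many $j$ only.

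By the spectral theorem, $T^{-1}\int_T^{2T}e^{iE_jt}\Psi(t)\,dt\to u_j$. The distance to ${\cal S}$ in $X$ is a seminorm, and for $\Psi(t)$ it is at most $d(t)$. So the lower limit in question is at least the distance from $u_j$ to ${\cal S}$. This is positive, since ${\cal S}$ is one-dimensional and $u_j$ does not satisfy (\ref{WDW}) on $(0,R)$. $\Box$

\medskip
Thus, for radiation and the gauges $N=a^{1-\gamma}$ with $\gamma\ge0$, the Wheeler -- DeWitt stage is reached if and only if $\gamma>2$. It is reached in the gauge $Na^3=1$. It is not reached in conformal time, in proper time, or in the gauge $N=a+a^{-3}$, which interpolates between an inflationary and a Friedmann stage, as in the last example of \cite{Shest}.

\section{Conclusions}

For inflationary gauges, the passage from a small universe to the Wheeler -- DeWitt stage follows from the Schr\"odinger equation alone, with particle creation and its back-reaction treated exactly. Every state of bounded size has a part with $E>0$, and this part tunnels to infinite size. What remains of it below any given size at late times satisfies the Wheeler -- DeWitt equation with an error that tends to zero for most times.

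The statement is conditional. The event $a<R$ has a probability that tends to zero, and the distribution of $E$ over all outcomes never changes. The Wheeler -- DeWitt equation therefore describes a universe of positive $E$ that is known to be old and is still of bounded size.

Several questions are left open. I have not analysed the part of the state with $E<0$, which corresponds classically to recollapsing universes. I have not shown that the logarithmic rate is optimal or that the exceptional times are unavoidable; for radiation alone, the asymptotics of \cite{Yafaev} suggests a power-law rate. Minimally coupled fields, orderings that add a singular term at $a=0$, and infinitely many massive modes are outside assumption (A) and require further work.

\end{document}
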